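\documentclass[leqno,12pt]{amsart}

\usepackage{amsmath,amssymb,a4wide,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{example}[theorem]{\indent\sc Example}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\lieT}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\im}{Im}

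\title[Submanifolds with simple geodesics]
{Submanifolds with Simple Geodesics, Entire Grauert Tubes and Nonnegative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C40, 53C20, 53C22, 32U15}
\keywords{simple geodesics, curves of finite type, Clifford tori, Grauert tubes, nonnegative curvature}

\begin{document}

\begin{abstract}
We prove that a compact submanifold of a Euclidean space carries a canonical metric of nonnegative sectional curvature if its geodesics have constant Frenet curvatures or, more generally, are finite trigonometric sums. The metric is built from the frequencies of the geodesics and has an entire Grauert tube. There is no restriction on dimension or codimension, and no symmetry is assumed. In particular, the universal cover of such a submanifold is rationally elliptic.
\end{abstract}

\maketitle

\section*{Introduction}

A geodesic of a compact submanifold $X$ of a Euclidean space $E$ is called \emph{simple} if it has constant Frenet curvatures, that is, if it is also a geodesic of some Clifford torus in $E$. \textsc{Eschenburg}, \textsc{Heintze} and \textsc{Quast} \cite{EHQ} showed that $X$ is extrinsically symmetric precisely when such a torus can always be found among the totally geodesic submanifolds of $X$. If the tori are allowed to leave $X$, one obtains the much larger class of submanifolds with simple geodesics, introduced by \textsc{Ferus} and \textsc{Schirrmacher} \cite{FS}. Every compact normal homogeneous space can be embedded in this way. The surfaces in this class were determined by \textsc{Nikolayevsky} \cite{Nik}. We address the question of which manifolds can occur in arbitrary dimension.

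We assume only that every geodesic is of \emph{finite type}, that is, a finite trigonometric sum. The sum of its squared frequencies is then a positive definite quadratic form in its initial vector (Proposition \ref{PROP: frequency form}). Our main result, Theorem \ref{THM: main}, says that \emph{the Riemannian metric dual to this form has an entire Grauert tube, and hence nonnegative sectional curvature}. So a finite cover of $X$ is diffeomorphic to the product of a torus and a rationally elliptic manifold, and the sum of the rational Betti numbers of $X$ is at most that of a torus of the same dimension (Corollary \ref{COR: topology}). If the geodesics are simple, the induced metric arises from the nonnegatively curved one by constant rescalings along orthogonal distributions, as a Berger sphere arises from a round sphere (Theorem \ref{THM: simple}). We do not decide whether $X$ must then be homogeneous. For geodesics of finite type it need not be an orbit (Example \ref{EX: FKM}).

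The proof recovers some of the harmonic analysis of a compact homogeneous space without a group. The geodesic flow generates a torus action, the energy is a quadratic form in its moment map, and the Laplacian obeys Freudenthal's eigenvalue formula (Theorem \ref{THM: spectrum}). This yields an asymptotically sharp Bernstein inequality along geodesics, which determines the sign of the curvature.

\section{Geodesics of finite type}
\label{SECT: finite type}

Let $E=\R^N$, with coordinates $x_1,\dots,x_N$ and with the inner product extended complex bilinearly to $\C^N$. A curve $\gamma:\R\to E$ is \emph{of finite type} if
\begin{equation}\label{EQ: curve}
\gamma(t)=\sum_{j=-m}^m z_je^{ia_jt},\qquad 0=a_0<a_1<\dots<a_m,\quad a_{-j}=-a_j,\quad z_{-j}=\overline{z_j}\in\C^N,
\end{equation}
where $z_j\neq0$ for $j\neq 0$. We call $a_1,\dots,a_m$ its \emph{frequencies}. The curve is \emph{simple} if moreover $\langle z_j,z_k\rangle=0$ whenever $j$, $k$ and $j+k$ are all non-zero. This means that $\gamma$ is a geodesic of a Clifford torus, a product of round circles in pairwise orthogonal planes.

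\emph{Throughout, $X\subset E$ is a compact, connected, smooth submanifold without boundary, of dimension $n\geq 1$, all of whose geodesics are of finite type.} We write $g$ for the induced metric and $\gamma_v$ for the geodesic with initial vector $v\in TX$.

Polynomials in a variable $s$ act on sequences, with $s$ acting as the shift. We need the following form of Fatou's lemma on recurrent sequences.

\begin{lemma}\label{LEM: Fatou}
Let $c_0,c_1,\dots:M\to\C^N$ be analytic maps on a connected real analytic manifold. Suppose that for each $v$ in a non-empty open set the sequence $(c_k(v))$ is annihilated by some non-zero polynomial. Then there is a monic polynomial $\chi_v$, with coefficients analytic on $M$, which annihilates $(c_k(v))$ for all $v\in M$ and is its minimal polynomial on an open dense set.
\end{lemma}

\begin{proof}
The degree $d(v)\leq\infty$ of the minimal polynomial is the rank of the infinite matrix whose rows are the shifts of $(c_k(v))$. By Baire's theorem and the identity theorem, applied to the minors, $d(v)$ is bounded. Its maximum $d$ is attained on an open dense set, where the coefficients of the minimal polynomial are quotients of minors.

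To extend them analytically to a given point, let $R$ be the ring of germs of complex valued analytic functions at that point. It is Noetherian and factorial. Over its quotient field the sequence $(c_k)$ has a minimal polynomial $\chi$ of degree $d$, and a sequence annihilated by $\chi$ is determined by its first $d$ terms. So the $R$-module generated by the shifts of $(c_k)$ embeds into $R^{Nd}$ and is finitely generated. It is therefore annihilated by a monic polynomial in $R[s]$. As $\chi$ divides this polynomial, Gauss' lemma gives $\chi\in R[s]$.
\end{proof}

\begin{proposition}\label{PROP: frequency form}
The submanifold $X$ is real analytic. The number of frequencies of $\gamma_v$ is bounded and attains its maximum $m$ on an open dense set $\Omega\subset TX$. There is an analytic field $Q$ of positive definite symmetric endomorphisms of $TX$ such that
$$q(v):=\langle Qv,v\rangle=a_1(v)^2+\dots+a_m(v)^2\qquad\text{for all } v\in\Omega.$$
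For every $v\in TX$ the frequencies of $\gamma_v$ are at most $\sqrt{q(v)}$.
\end{proposition}

\begin{proof}
The maps $c_k(v)=\gamma_v^{(k+1)}(0)$ are polynomial on each tangent space $T_pX$. The minimal polynomial of $(c_k(v))$ is $\prod(s^2+a_j^2)$, the product being taken over the frequencies of $\gamma_v$. Apply Lemma \ref{LEM: Fatou} with $M=T_pX$. Since $\gamma_v$ is analytic in $t$, it solves the linear equation $\chi_v(\frac{d}{dt})\gamma_v'=0$, whose coefficients and initial values are analytic in $v$. Thus $v\mapsto\gamma_v(1)$ is an analytic map $T_pX\to E$, and $X$ is analytic near $p$.

Now Lemma \ref{LEM: Fatou} applies with $M=TX$ and yields $m$ and $\Omega$. Let $q(v)$ be the coefficient of $s^{2m-2}$ in $\chi_v$. It is analytic on $TX$ and fibrewise homogeneous of degree two, hence a quadratic form on each fibre. By continuity every $\chi_v$ has the form $\prod_{j=1}^m(s^2+a_j^2)$ with real $a_j$, and the frequencies of $\gamma_v$ are among the $|a_j|$. This proves the last claim. A non-constant geodesic has at least one frequency, so $q$ is positive definite.
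\end{proof}

\begin{definition}
The \emph{frequency metric} of $X$ is $g_0(v,w)=\langle Q^{-1}v,w\rangle$.
\end{definition}

In other words, $q$ is the dual metric of $g_0$ when $TX$ and $T^*X$ are identified by $g$.

\begin{lemma}\label{LEM: algebraic}
Locally $X$ is the graph of an analytic map whose components are algebraic functions.
\end{lemma}

\begin{proof}
We argue as in \cite{BLMT}. Let $\cP_l$ be the space of restrictions to $X$ of complex polynomials of degree at most $l$. Along a unit speed geodesic, $f\in\cP_l$ is a trigonometric sum with frequencies at most $Cl$, where $C$ depends only on $X$. Bernstein's inequality shows that $f$ has Lipschitz constant at most $Cl\max|f|$. So $f=0$ if $f$ vanishes on a $\frac1{2Cl}$-dense subset of $X$, and $\dim\cP_l=O(l^n)$. Hence any $n+1$ coordinate functions satisfy a non-trivial polynomial relation on $X$.
\end{proof}

\begin{example}\label{EX: go}
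Every compact homogeneous Riemannian manifold has an equivariant isometric embedding into a Euclidean space \cite{Moore}. If its geodesics are orbits of one-parameter groups of isometries, they become simple curves. This applies to all normal homogeneous spaces and to all Berger spheres. Berger spheres with long fibres have some negative curvature, so the induced metric $g$ cannot replace $g_0$ in our main theorem.
\end{example}

\begin{example}\label{EX: FKM}
Let $P_0,\dots,P_d$ be pairwise anticommuting symmetric involutions of $\R^{2l}$, where $l>d+1$. Consider the focal manifold of \textsc{Ferus}, \textsc{Karcher} and \textsc{M\"unzner}
$$X=\{x:\ |x|=1\ \text{and}\ \langle P_jx,x\rangle=0\ \text{for all}\ j\},$$
which in general is not an orbit of a group of motions \cite{FKM}. The vectors $x,P_0x,\dots,P_dx$ form an orthonormal normal frame. So a unit speed geodesic satisfies $\gamma''=-\gamma-P\gamma$, where $P=\sum p_jP_j$ and $p_j=\langle P_j\gamma',\gamma'\rangle$. The numbers $c_{jk}=\langle P_jP_k\gamma,\gamma'\rangle=-c_{kj}$ are constant, because $P_jP_k$ is a Killing field of $X$ for $j\neq k$. Differentiation gives $p_j'=-2\sum_k c_{jk}p_k$, that is, $P'=[A,P]$ with $A=-\frac12\sum c_{jk}P_jP_k$. Therefore $y=e^{-tA}\gamma$ solves
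$$y''+2Ay'+(A^2+1+P(0))y=0.$$
Thus $\gamma$ is a bounded exponential polynomial, and so it is of finite type.
\end{example}

\section{The torus action}
\label{SECT: torus}

We identify $TX$ with $T^*X$ by $g$ and regard functions on $X$ as functions on $TX$. Let $x,y:TX\to E$ assign to a tangent vector its foot point and its vector part. Then $\vartheta=\langle y,dx\rangle$ is the canonical one-form, and $H=\frac12|y|^2$ generates the geodesic flow. The Poisson bracket is normalized so that $\{\phi,H\}$ is the derivative of $\phi$ along the flow of $H$.

Fix a connected component $\Omega_0$ of $\Omega$. It is invariant under the geodesic flow and under multiplication by positive numbers. On $\Omega_0$ the data $a_j$, $z_j$ of $\gamma_v$ in \eqref{EQ: curve} are analytic functions of $v$. Indeed, the $ia_j$ with $j\ne0$ are simple roots of $\chi_v$, and the $z_j$ are obtained from the derivatives of $\gamma_v$ at $0$ by solving a Vandermonde system. For the same reason they are algebraic functions in the charts of $TX$ provided by Lemma \ref{LEM: algebraic}. The $a_j$ are fibrewise homogeneous of degree one and the $z_j$ of degree zero.

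The functions $a_j$ generate a free abelian group $\Lambda$ of finite rank. We write $\alpha_j$ for $a_j$ considered as an element of $\Lambda$. The torus $T=\Hom(\Lambda,S^1)$ has Lie algebra $\lieT=\Hom(\Lambda,\R)$, and $\Lambda$ is a lattice in $\lieT^*=\Lambda\otimes\R$. Evaluation at $v\in\Omega_0$ defines $\omega(v)\in\lieT$ with $\alpha_j(\omega(v))=a_j(v)$.

\begin{lemma}\label{LEM: action}
There is a free analytic action of $T$ on $\Omega_0$ with
$$a_j(\tau v)=a_j(v),\qquad z_j(\tau v)=\tau(\alpha_j)z_j(v).$$
It preserves $\vartheta$, and the geodesic flow maps $v$ to $\exp(t\omega(v))v$.
\end{lemma}

\begin{proof}
For $v$ outside the zero sets of the countably many functions in $\Lambda\setminus\{0\}$, the group $\exp(\R\omega(v))$ is dense in $T$. For such $v$ and any $\tau\in T$ the curve $\sum\tau(\alpha_j)z_j(v)e^{ia_j(v)t}$ is a $C^1$-limit of time translates of $\gamma_v$, hence a geodesic. By continuity it is a geodesic for all $v\in\Omega_0$. Let $\tau v$ be its initial vector. It lies in $\Omega$, and in $\Omega_0$ since $T$ is connected. The action is free because $z_j\neq0$ for $j\neq 0$.

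The geodesic flow pulls $\vartheta$ back to $\vartheta+t\,dH$. Thus
$$\vartheta+t\,dH=\sum_{j,k}ia_k\,e^{i(a_j+a_k)t}\,\langle z_k,\,dz_j+it\,z_j\,da_j\rangle\qquad\text{for all } t.$$
Comparing the constant terms of these exponential polynomials in $t$ gives
$$\vartheta=-\sum_j ia_j\langle z_{-j},dz_j\rangle,$$
which is $T$-invariant.
\end{proof}

The action therefore has the invariant moment map $I:\Omega_0\to\lieT^*$, whose component $I_\xi$ is the value of $\vartheta$ on the vector field generated by $\xi\in\lieT$. It is homogeneous of degree one, and it is a submersion because the action is free. Moreover $dH=dI_\xi$ at $v$ for $\xi=\omega(v)$. So locally
\begin{equation}\label{EQ: h}
H=h(I),\qquad \omega=dh(I)
\end{equation}
with an analytic function $h$ on an open subset of $\lieT^*$.

\begin{proposition}\label{PROP: quadratic}
There is a symmetric bilinear form $B$ on $\lieT^*$ with $2H=B(I,I)$ on $\Omega_0$. Hence $a_j=B(\alpha_j,I)$ and $q=B_0(I,I)$, where $B_0$ is the positive semidefinite form
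$$B_0(\lambda,\lambda')=\sum_{j=1}^mB(\alpha_j,\lambda)B(\alpha_j,\lambda').$$
\end{proposition}

The proof uses highest weights. A function or differential form $\phi$ on $\Omega_0$ has \emph{weight} $\lambda\in\Lambda$ if $\tau^*\phi=\tau(\lambda)\phi$ for all $\tau\in T$. Weights add under products and Poisson brackets. A function $\phi$ of weight $\lambda$ satisfies
\begin{equation}\label{EQ: bracket}
\{\phi,\psi(I)\}=i\,(\partial_\lambda\psi)(I)\,\phi
\end{equation}
for each smooth function $\psi$ on an open subset of $\lieT^*$.

Let $\cA$ be the algebra of complex valued analytic functions $f$ on $X$ whose Fourier series $f=\sum f_\lambda$ on $\Omega_0$ is finite. We call the $\lambda$ with $f_\lambda\not\equiv0$ the weights of $f$. The algebra $\cA$ is an integral domain, and it contains all polynomials since $x=\sum z_j$. It is closed under
$$\Gamma(f,f'):=\langle\nabla f,\nabla f'\rangle=\{f,\{f',H\}\}.$$

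By an \emph{order} we mean a translation invariant total order $\prec$ on $\Lambda$. For instance, each $\xi\in\lieT$ which is injective on $\Lambda$ defines one, and these $\xi$ are dense. Given an order, let $\nu(f)$ be the highest weight of $f\in\cA\setminus\{0\}$ and $\hat f=f_{\nu(f)}$ its \emph{leading term}. Since $\Omega_0$ is connected and all terms are analytic, $\nu(ff')=\nu(f)+\nu(f')$. Functions on $X$ Poisson commute, and therefore
\begin{equation}\label{EQ: commute}
\{\hat f,\hat f'\}=0\qquad\text{for all } f,f'\in\cA\setminus\{0\}.
\end{equation}

\begin{lemma}\label{LEM: leading terms}
For each order there are $f_1,\dots,f_n\in\cA$ with $d\hat f_1\wedge\dots\wedge d\hat f_n\not\equiv0$. Their highest weights span $\lieT^*$.
\end{lemma}

\begin{proof}
Choose polynomials $f_1,\dots,f_k$ with $d\hat f_1\wedge\dots\wedge d\hat f_k\not\equiv0$ and $k$ maximal. The leading term of any element of $\cP_l$ is a polynomial of degree at most $l$ in the components of the $z_j$. In a chart of $TX$ given by Lemma \ref{LEM: algebraic}, extend the $z_j$ holomorphically to a small open set $U\subset\C^{2n}$. We can arrange that $(\hat f_1,\dots,\hat f_k)$ is a submersion on $U$ with connected fibres, and that a connected open piece $W$ of a $k$-dimensional affine subspace meets all fibres.

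By maximality of $k$, the leading term of every polynomial is constant on these fibres. So restriction to $W$ is injective on the span of the leading terms of the elements of $\cP_l$. Filtering $\cP_l$ by highest weights, we see that this span has dimension $\dim\cP_l\geq\binom{l+n}{n}$. On the other hand, the components of the $z_j|_W$ are algebraic functions of $k$ variables. The polynomials of degree at most $l$ in them therefore form a space of dimension $O(l^k)$. Hence $k\geq n$.

Suppose that $\nu(f_1),\dots,\nu(f_n)$ vanish on $\xi\in\lieT$. By \eqref{EQ: bracket}, $I_\xi$ commutes with $\hat f_1,\dots,\hat f_n$. By \eqref{EQ: commute}, the differentials $d\hat f_1,\dots,d\hat f_n$ span a Lagrangian subspace of the complexified cotangent space at the points of an open dense set. So $dI_\xi$ is a linear combination of them there. The $\hat f_j$ are homogeneous of degree zero and $I_\xi$ is homogeneous of degree one. Evaluation on the fibrewise radial vector field thus gives $I_\xi=0$. As $I$ is a submersion, $\xi=0$.
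\end{proof}

\begin{proof}[\textsc{Proof of Proposition \ref{PROP: quadratic}}]
Fix an order and let $f,f',f''\in\cA$ have highest weights $\lambda,\lambda',\lambda''$. All weights of $\Gamma(f,f')$ are $\preceq\lambda+\lambda'$. On an open set where \eqref{EQ: h} holds, \eqref{EQ: bracket} and \eqref{EQ: commute} give
\begin{equation}\label{EQ: top Gamma}
\Gamma(f,f')_{\lambda+\lambda'}=\{\hat f,\,i(\partial_{\lambda'}h)(I)\hat f'\}=-(\partial_\lambda\partial_{\lambda'}h)(I)\,\hat f\hat f'.
\end{equation}
Now $\Gamma(f,f')$ is a function on $X$, so $\{f'',\Gamma(f,f')\}=0$. The term of weight $\lambda+\lambda'+\lambda''$ of this equation reads
$$(\partial_\lambda\partial_{\lambda'}\partial_{\lambda''}h)(I)\,\hat f\hat f'\hat f''=0.$$
By Lemma \ref{LEM: leading terms} all third derivatives of $h$ vanish. The value of $\vartheta$ on the geodesic vector field is $2H$, which is Euler's identity $dh(I)(I)=2h(I)$. So $h$ is a quadratic form $\frac12B$, and \eqref{EQ: h} extends to $\Omega_0$ by analyticity.
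\end{proof}

\begin{remark}
If $X$ is extrinsically symmetric, the $T$-orbits project onto maximal tori of $X$. These are Clifford tori by \cite{EHQ}, so $\alpha_1,\dots,\alpha_m$ is a basis of $\Lambda$. In general the $\alpha_j$ are dependent and the projected orbits need not be totally geodesic.

Lemma \ref{LEM: action} is an instance of the principle that the torus generated by a quasi-periodic flow preserves what the flow preserves, see \textsc{Zung} \cite{Zung}. Analyticity and a torus action are also derived from trigonometric geodesics by \textsc{Greilhuber} and \textsc{Speciel} \cite{GrSp}, in a characterization of flatness. The dimension count in Lemma \ref{LEM: leading terms} comes from the theory of valuations on graded algebras, cf.\ \cite{KK}. For spaces with a reductive group action, related torus actions on cotangent bundles were studied by \textsc{Knop} \cite{Knop}.
\end{remark}

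\section{Freudenthal's formula}
\label{SECT: Freudenthal}

Along with $H$, $\Gamma$ and the Laplacian $\Delta=\Div\nabla$ we consider
$$H_0=\tfrac12q,\qquad \Gamma_0(f,f')=\langle Q\nabla f,\nabla f'\rangle=\{f,\{f',H_0\}\},\qquad \Delta_0f=\Div(Q\nabla f).$$
Gradient, divergence and integrals always refer to $g$. So $\Delta_0$ is a symmetric, nonpositive elliptic operator with the same principal symbol as the Laplacian of $g_0$. Since $H_0$ is $T$-invariant, $\cA$ is closed under $\Gamma_0$. Since $g$ is induced from $E$,
$$\Delta f=\sum_{b=1}^N\Gamma(x_b,\Gamma(x_b,f)),\qquad \Delta_0f=\sum_{b=1}^N\Gamma(x_b,\Gamma_0(x_b,f)).$$
Thus both operators preserve $\cA$. We write $|\lambda|_0=\sqrt{B_0(\lambda,\lambda)}$.

\begin{theorem}\label{THM: spectrum}
\leavevmode
\begin{enumerate}[(i)]
\item The algebra $\cA$ is the linear span of all eigenfunctions of $\Delta$, and also of all eigenfunctions of $\Delta_0$.
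\item There is $\rho\in\lieT^*$ such that every eigenvalue of $-\Delta$ equals $B(\lambda,\lambda+2\rho)$ for some $\lambda\in\Lambda$.
\item There is $C\geq0$ such that $|\lambda|_0\leq\mu+C$ for every weight $\lambda$ of every solution of $\Delta_0f=-\mu^2f$, $\mu\geq0$.
\end{enumerate}
\end{theorem}

Given an order, extend $\nu$ to the non-zero elements of the quotient field $\cK$ of $\cA$ by $\nu(f/f')=\nu(f)-\nu(f')$, and put $\nu(0)=-\infty$. For $\phi,\phi'\in\cK$ we write $\phi\sim\phi'$ if $\nu(\phi-\phi')\prec0$. Two constants which are equivalent in this sense are equal.

\begin{lemma}\label{LEM: Freudenthal}
For each order there is $\rho\in\lieT^*$ such that every $f\in\cA\setminus\{0\}$ satisfies
$$\frac{\Delta f}{f}\sim-B(\lambda,\lambda+2\rho),\qquad \frac{\Delta_0f}{f}\sim-B_0(\lambda,\lambda+2\rho),\qquad\text{where }\lambda=\nu(f).$$
Finitely many vectors $\rho$ suffice for all orders.
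\end{lemma}

\begin{proof}
We treat $\Delta_0$. For $\Delta$ one omits the subscripts $0$ and the factor $Q$. The computation \eqref{EQ: top Gamma} with $H_0$ in place of $H$ gives
\begin{equation}\label{EQ: log Gamma}
\frac{\Gamma_0(f,f')}{ff'}\sim-B_0(\nu(f),\nu(f')).
\end{equation}
Both sides turn products into sums in each argument, so this holds for all non-zero $f,f'\in\cK$.

Take $f_1,\dots,f_n$ as in Lemma \ref{LEM: leading terms}. On $\Omega_0$ the form $df_1\wedge\dots\wedge df_n$ has the non-zero leading term $d\hat f_1\wedge\dots\wedge d\hat f_n$. So the closed forms $df_j/f_j$ are a complex coframe on an open dense subset of $X$. Let $D_1,\dots,D_n$ be the dual frame and
$$\delta=\det\Big(\frac{\Gamma(f_j,f_k)}{f_jf_k}\Big)\in\cK\setminus\{0\}.$$
Taking inner products of $df=\sum(D_jf)\,df_j/f_j$ with the $df_k$ shows that $D_j$ maps $\cK$ to itself. We claim that
\begin{equation}\label{EQ: D bounded}
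\nu(D_jf)\preceq\nu(f)\qquad\text{for all } f\in\cK.
\end{equation}
By the quotient rule we may assume $f\in\cA$. If $D_jf=f'/f''$ with non-zero $f',f''\in\cA$, then
$$f'\,df_1\wedge\dots\wedge df_n=f''f_j\;df_1\wedge\dots\wedge df_{j-1}\wedge df\wedge df_{j+1}\wedge\dots\wedge df_n.$$
The left side has highest weight $\nu(f')+\sum\nu(f_k)$. All weights of the right side are at most $\nu(f'')+\nu(f)+\sum\nu(f_k)$. This proves \eqref{EQ: D bounded}.

We have $Q\nabla f=f\sum w_jD_j$ with $w_j=\Gamma_0(f_j,f)/(f_jf)$. Locally the volume form of $g$ is $\pm\delta^{-1/2}\bigwedge_j df_j/f_j$. Therefore
$$\frac{\Delta_0f}{f}=\sum_jD_jw_j+\frac{\Gamma_0(f,f)}{f^2}-\frac12\,\frac{\Gamma_0(f,\delta)}{f\delta}.$$
By \eqref{EQ: log Gamma} each $w_j$ is equivalent to a constant, so $D_jw_j\sim0$ by \eqref{EQ: D bounded}. Applying \eqref{EQ: log Gamma} to the other two terms gives the formula with $\rho=-\frac14\nu(\delta)$.

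Finally, the orders, identified with their sets of positive elements, form a closed subset of the compact space $\{0,1\}^\Lambda$ (cf.\ \cite{Sik}). Consider those orders for which $f_1,\dots,f_n$ and $\det(\Gamma(f_j,f_k))$ have the same highest weights as for the given one. They are described by finitely many inequalities and so form an open set. For all of them the above proof works with the same $f_j$ and the same $\rho$. Compactness gives the last claim.
\end{proof}

\begin{proof}[\textsc{Proof of Theorem \ref{THM: spectrum}}]
For a convex polytope $\Sigma\subset\lieT^*$ let $\cA_\Sigma$ be the space of $f\in\cA$ with all weights in $\Sigma$. It is finite-dimensional. Indeed, let $d$ be the number of lattice points in $\Sigma$, and let $p$ be a point such that $T_pX$ meets $\Omega_0$. For $v\in T_pX\cap\Omega_0$ the function $f\circ\gamma_v$ is a sum of at most $d$ exponentials. So if the $d$-jet of $f$ at $p$ is zero, then $f$ vanishes on an open set, and $f=0$.

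By Lemma \ref{LEM: Freudenthal} neither $\Delta$ nor $\Delta_0$ raises the highest weight, for any order. A lattice point outside $\Sigma$ is larger than all lattice points of $\Sigma$ for some order. Hence both operators preserve $\cA_\Sigma$, and being symmetric they are diagonalizable on it. So for either operator the orthogonal projection onto an eigenspace maps $\cA$ into $\cA$. Since $\cA$ is dense in $L^2(X)$ and the eigenspaces are finite-dimensional, $\cA$ contains all of them. This proves (i). Lemma \ref{LEM: Freudenthal}, applied to eigenfunctions, now gives (ii).

Let $\Delta_0f=-\mu^2f$. Each vertex $\lambda$ of the convex hull of the weights of $f$ is the highest weight for some order. Thus
$$\mu^2=B_0(\lambda,\lambda+2\rho)\geq|\lambda|_0^2-2|\lambda|_0|\rho|_0$$
for one of finitely many $\rho$, and so $|\lambda|_0\leq\mu+2|\rho|_0$. As $|\cdot|_0$ is convex, (iii) follows.
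\end{proof}

\begin{corollary}
Every polynomial function on $X$, and every product of eigenfunctions of $\Delta$, is a finite sum of eigenfunctions of $\Delta$.
\end{corollary}

\begin{remark}
In particular, $X$ is a submanifold of finite type in the sense of \textsc{B.-Y. Chen}. For intrinsically symmetric $X$ this is due to \textsc{Chen}, \textsc{Deprez} and \textsc{Verheyen}, see the survey \cite{BYChen}.
\end{remark}

\section{Grauert tubes and nonnegative curvature}
\label{SECT: tubes}

An analytic Riemannian manifold has an \emph{entire Grauert tube} if its tangent bundle has a complex structure for which the map $t+is\mapsto s\sigma'(t)$ is holomorphic on $\C$ for every geodesic $\sigma$, see \cite{GS,LS}. \textsc{Lempert} and \textsc{Sz\H{o}ke} \cite{LS} proved that a compact manifold with an entire Grauert tube has nonnegative sectional curvature.

\begin{theorem}\label{THM: main}
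Let $X$ be a compact, connected submanifold of a Euclidean space all of whose geodesics are of finite type. Then its frequency metric $g_0$ has an entire Grauert tube. In particular, $g_0$ has nonnegative sectional curvature.
\end{theorem}

We first construct the complex structure on a dense set. Let $\varphi_t$ be the Hamiltonian flow of $H_0$. Then $\sigma_v(t)=x(\varphi_tv)$ is the $g_0$-geodesic with initial vector $Qv$, and its $g_0$-speed is
$$u(v)=\sqrt{q(v)}.$$
By Proposition \ref{PROP: quadratic}, $\varphi_t$ moves each $v\in\Omega_0$ along its $T$-orbit, and
\begin{equation}\label{EQ: g0 geodesics}
f(\sigma_v(t))=\sum_\lambda f_\lambda(v)\,e^{iB_0(\lambda,I(v))t}\qquad\text{for } f\in\cA,\ v\in\Omega_0.
\end{equation}
The components of $y=\sum ia_jz_j$ are likewise finite exponential sums along these trajectories.

Let $\phi$ be an element of $\cA$ or a component of $y$. Apply Lemma \ref{LEM: Fatou} on $TX$ to the derivatives of $t\mapsto\phi(\varphi_tv)$ at $0$. It shows that this analytic function of $t$ solves a linear equation with constant coefficients which depend analytically on $v\in TX$. So it extends to a function $\phi^z(v)$ which is analytic on $\C\times TX$ and holomorphic in $z$. We also write $f(\sigma_v(z))$ for $f^z(v)$. By homogeneity,
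\begin{equation}\label{EQ: leaf}
f^i(s\,\varphi_tv)=f(\sigma_v(t+is))\qquad\text{for } f\in\cA,\ s,t\in\R.
\end{equation}
The identities
\begin{equation}\label{EQ: continuation}
df^z=\sum_{b}\Gamma(f,x_b)^z\,dx_b^z,\qquad\qquad \langle y^z,dx^z\rangle=\vartheta+z\,dH_0
\end{equation}
between one-forms on $TX$ hold for real $z$, and hence for all $z\in\C$. For the same reason the matrix $\Pi^z=(\Gamma(x_a,x_b)^z)$ is idempotent of trace $n$.

Let $\cV_z$ be the kernel of $dx^z$ on the complexified tangent bundle of $TX$. By the first identity, $dx^z$ takes values in the image of $\Pi^z$, so $\dim\cV_z\geq n$. By the exterior derivative of the second, $\cV_z$ is isotropic for $d\vartheta$. Hence $\cV_z$ is a complex Lagrangian subbundle, depending holomorphically on $z$.

Let $\cO\subset TX$ be the open set on which $x^i:TX\to\C^N$ is an immersion, that is, on which $\cV_i$ contains no non-zero real vector. It contains the zero section, since $x^i(v)=x(v)+iQv+O(|v|^2)$. By analyticity it is dense. On $\cO$ the image of the real differential of $x^i$ has real dimension $2n$, so it is the complex subspace $\Pi^i(\C^N)$. Thus $\cO$ is a complex manifold for which $x^i$ is a holomorphic immersion, and $\cV_i$ is its $(0,1)$-tangent bundle. By \eqref{EQ: continuation} all $f^i$ with $f\in\cA$ are holomorphic on $\cO$, and $\vartheta+i\,dH_0$ is of type $(1,0)$. The latter form therefore equals $2i\partial H_0$, so that
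\begin{equation}\label{EQ: Kaehler}
d\vartheta=-2i\,\partial\bar\partial H_0\qquad\text{on }\cO.
\end{equation}
We shall see that $\cO=TX$ by determining the sign of this form.

For an integer $k\geq1$ let $\cA_k\subset\cA$ be the sum of the eigenspaces of $-\Delta_0$ with eigenvalues at most $k^2$. The next lemma is a standard semiclassical estimate.

\begin{lemma}\label{LEM: WKB}
Let $S:X\to\R$ be smooth with $\Gamma_0(S,S)<1$, and let $F_k$ be the orthogonal projection of $e^{ikS}$ to $\cA_k$. Then $F_k-e^{ikS}\to0$ uniformly as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $f$ be a real, $L^2$-normalized solution of $\Delta_0f=-\mu^2f$ with $\mu>k$. For a smooth function $a$ put $b=a/(\mu^2-k^2\Gamma_0(S,S))$. Then
$$(\Delta_0+\mu^2)(be^{ikS})=(a+a')e^{ikS},\qquad a'=ik\big(2\Gamma_0(S,b)+b\,\Delta_0S\big)+\Delta_0b.$$
Hence $\int ae^{ikS}f=-\int a'e^{ikS}f$, and $\|a'\|_{C^l}\leq C_l\,\mu^{-1}\|a\|_{C^{l+2}}$ with $C_l$ independent of $k$ and $\mu$. Iterating from $a=1$, we find $\int e^{ikS}f=O(\mu^{-j})$ for every $j$, uniformly in $k<\mu$. Both $\max|f|$ and the number of eigenvalues below $\mu^2$ grow at most polynomially in $\mu$. Summing over an orthonormal system of eigenfunctions with $\mu>k$ gives the claim.
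\end{proof}

\begin{lemma}\label{LEM: psh}
The function $u$ is plurisubharmonic on $\cO\cap\Omega_0$.
\end{lemma}

\begin{proof}
Let $F\in\cA_k$ with $|F|\leq1$ on $X$, and let $v\in\Omega_0$. By Theorem \ref{THM: spectrum}(iii) and the Cauchy--Schwarz inequality for $B_0$, the exponents of $F$ in \eqref{EQ: g0 geodesics} satisfy $|B_0(\lambda,I(v))|\leq(k+C)u(v)$. The Phragm\'en--Lindel\"of principle gives
\begin{equation}\label{EQ: Bernstein}
|F(\sigma_v(z))|\leq e^{(k+C)\,u(v)\,|\im z|}\qquad\text{for all } z\in\C.
\end{equation}
Let $V$ be the upper semicontinuous regularization, on $\Omega_0$, of the supremum of the functions $\frac{1}{k+C}\log|F^i|$ over all such $k$ and $F$. Then $0\leq V\leq u$, and $V$ is plurisubharmonic on $\cO\cap\Omega_0$. It suffices to show that $V=u$.

Assume that $V(v)<u(v)$ for some $v\in\Omega_0$. Then $V\leq u-\varepsilon$ near $v$ for some $\varepsilon>0$. For $k$ and $F$ as above, the function
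$$\ell(z)=\frac{\log|F(\sigma_v(z))|}{k+C}-u(v)\im z$$
is subharmonic and nonpositive on the upper half-plane. By \eqref{EQ: leaf} it is at most $-\varepsilon$ on a disc $|\frac{z-i}{z+i}|\leq r$, where $r\in(0,1)$ does not depend on $k$ and $F$. Hadamard's three circles theorem gives $\ell(z)\leq c\log|\frac{z-i}{z+i}|$ outside this disc, with $c=\varepsilon/|\log r|$. Since $\log\frac{1-s}{1+s}\leq-2s$ for $0\le s<1$, we obtain for all large $k$
\begin{equation}\label{EQ: gain}
|F(\sigma_v(i/k))|\leq\exp\Big(\frac{k+C}{k}\,\big(u(v)-2c\big)\Big).
\end{equation}

Choose $\beta>0$ with $u(v)-2c<\beta<u(v)$. As $\sigma_v$ has $g_0$-speed $u(v)>\beta$, there is a smooth real function $S$ on $X$ with $\Gamma_0(S,S)<1$ and $S(\sigma_v(t))=-\beta t+O(t^2)$. For instance, take $\beta/u(v)$ times the $g_0$-distance from $\sigma_v(t_0)$ for a small $t_0>0$, smooth it away from $\sigma_v(0)$, and subtract a constant. With $F_k$ as in Lemma \ref{LEM: WKB}, consider for large $k$ the entire functions
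$$G_k(z)=\frac{F_k(\sigma_v(z/k))}{\max_X|F_k|}.$$
They are locally uniformly bounded by \eqref{EQ: Bernstein}, and $G_k(t)\to e^{-i\beta t}$ for real $t$. By Vitali's theorem $G_k(i)\to e^\beta$. This contradicts \eqref{EQ: gain}.
\end{proof}

\begin{proof}[\textsc{Proof of Theorem \ref{THM: main}}]
The map $x^i$ and the set $\cO$ do not depend on the choice of the component $\Omega_0$. So by Lemma \ref{LEM: psh} the function $H_0=\frac12u^2$ is plurisubharmonic on the dense set $\cO\cap\Omega$. By \eqref{EQ: Kaehler} this means
\begin{equation}\label{EQ: positive}
i\,d\vartheta(\bar\zeta,\zeta)\geq0\qquad\text{for all }\zeta\in\cV_i.
\end{equation}
Since $\cV_i$ is a subbundle over all of $TX$, this inequality holds everywhere.

Fix $v\neq0$. We identify a complex tangent vector $\zeta$ of $TX$ at $v$ with the complex $g_0$-Jacobi field $J(t)=dx^t(\zeta)$ along $\sigma_v$. As a map to $\C^N$ it has the entire extension $J(z)=dx^z(\zeta)$, and $\cV_z=\{J:\ J(z)=0\}$. If $J'$ is the covariant derivative for $g_0$, then
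$$i\,d\vartheta(\bar\zeta,\zeta)=-2\im g_0\big(J(t),\overline{J'(t)}\big)\qquad\text{for all real } t.$$
Applying \eqref{EQ: positive} to the geodesics $t\mapsto\sigma_v(t_0+st)$ with $s>0$, we get
\begin{equation}\label{EQ: Jacobi}
\im g_0\big(J(0),\overline{J'(0)}\big)\leq0\qquad\text{if } J\in\cV_z\text{ and }\im z>0.
\end{equation}

For $z$ outside a discrete set we can write
$$\cV_z=\{J:\ J(0)=-\Phi(z)J'(0)\}.$$
The endomorphism $\Phi(z)$ is meromorphic in $z\in\C$. It is $g_0$-symmetric because $\cV_z$ is Lagrangian, and $\Phi(z)=z\cdot\mathrm{id}+O(z^3)$ by the Jacobi equation. For a real vector $w\neq0$, the non-constant meromorphic function $g_0(\Phi(z)w,w)$ has nonnegative imaginary part on the upper half-plane by \eqref{EQ: Jacobi}. By the open mapping theorem it has no poles there, and its imaginary part is positive. By polarization, $\Phi$ is regular at $i$ and $\im\Phi(i)$ is positive definite. So $\cV_i$ contains no non-zero real vector, that is, $v\in\cO$.

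Thus $\cO=TX$. Since $x^i$ is a holomorphic immersion, \eqref{EQ: leaf} shows that the maps $t+is\mapsto s\,\varphi_tv$ are holomorphic. The diffeomorphism $Q:TX\to TX$ takes $s\,\varphi_tv$ to $s\,\sigma_v'(t)$. It therefore carries our complex structure to an entire Grauert tube for $g_0$.
\end{proof}

Recall that a compact simply connected manifold is \emph{rationally elliptic} if all but finitely many of its homotopy groups are finite.

\begin{corollary}\label{COR: topology}
A finite cover of $X$ is diffeomorphic to the product of a torus and a compact, simply connected, rationally elliptic manifold. The Euler characteristic of $X$ is nonnegative, and $\dim H_*(X;\Q)\leq2^n$.
\end{corollary}

\begin{proof}
By \textsc{Cheeger} and \textsc{Gromoll} \cite{CG}, the universal cover of $(X,g_0)$ is a Riemannian product $Y\times\R^k$ with $Y$ compact, and a finite cover of $X$ is diffeomorphic to $Y\times(S^1)^k$. The entire tube lifts to the universal cover. The tangent bundle of $Y$ is the fixed point set of the holomorphic involution induced by the isometry $(\mathrm{id},-\mathrm{id})$. So $Y$ has an entire tube as well. By a theorem of \textsc{X. Chen} \cite{XChen}, a compact simply connected manifold with an entire tube is rationally elliptic. A rationally elliptic manifold $Y$ has nonnegative Euler characteristic and satisfies $\dim H_*(Y;\Q)\leq2^{\dim Y}$, see \cite{GH}. The claims for $X$ follow by transfer.
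\end{proof}

\begin{remark}
The usual source of entire tubes is the quotient construction of \textsc{Aguilar} \cite{Ag}, which starts from a compact Lie group. The function $V$ in Lemma \ref{LEM: psh} is an extremal function of Siciak type. \textsc{Zelditch} \cite{Zel} showed that the extremal function formed from eigenfunctions equals the tube function inside a given Grauert tube. Here that equality is used in the opposite direction, to prove that the tube exists. The matrix $\Phi$ is the one introduced in \cite{LS}.
\end{remark}

\section{Simple geodesics}
\label{SECT: simple}

For simple geodesics the induced metric is closely tied to the frequency metric.

\begin{theorem}\label{THM: simple}
Let $X$ be a compact, connected submanifold of a Euclidean space with simple geodesics. Then there are an orthogonal splitting $TX=\mathcal D_1\oplus\dots\oplus\mathcal D_l$ into subbundles and constants $\kappa_1,\dots,\kappa_l>0$ such that every geodesic makes a constant angle with each $\mathcal D_j$, and the metric
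$$\frac1{\kappa_1}\,g|_{\mathcal D_1}\oplus\dots\oplus\frac1{\kappa_l}\,g|_{\mathcal D_l}$$
has an entire Grauert tube and nonnegative sectional curvature.
\end{theorem}

\begin{proof}
For $v\in\Omega_0$ equation \eqref{EQ: g0 geodesics} gives $Qv=\sigma_v'(0)=\sum_j iB_0(\alpha_j,I(v))\,z_j(v)$. Since $\gamma_v$ is simple,
$$|Qv|^2=\sum_{j=-m}^mB_0(\alpha_j,I(v))^2\,|z_j(v)|^2,$$
which is $T$-invariant. As $\Omega$ is dense, $\langle Q^2\gamma',\gamma'\rangle$ is constant along every geodesic $\gamma$ of $g$. So is $\langle Q\gamma',\gamma'\rangle$. Thus $Q$ and $Q^2$ are Killing tensors.

Let $w$ be a unit vector with $Qw=\kappa w$. Then $|Q\gamma_w'-\kappa\gamma_w'|^2$ is constant, hence zero, and so $(\nabla_wQ)w=0$. The Killing equation for $Q$ gives
$$\langle(\nabla_eQ)w,w\rangle=-2\langle(\nabla_wQ)w,e\rangle=0$$
for all tangent vectors $e$. On the open dense set where the multiplicities of the eigenvalues are locally constant, the left side is the derivative of the eigenvalue in the direction $e$. Hence the characteristic polynomial of $Q$ is constant. Let $\kappa_j$ be the distinct eigenvalues and $\mathcal D_j$ the eigenbundles. The metric in the statement is then $g_0$, and Theorem \ref{THM: main} applies.

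It remains to show that the projections onto the $\mathcal D_j$ are Killing tensors. Each of them has the form $\psi(Q)$ with a polynomial $\psi$. Let $e_1,e_2,e_3$ be local eigenvector fields, with eigenvalues $k_1,k_2,k_3$. The Killing equation for $\psi(Q)$ requires that the cyclic sum of
$$\langle(\nabla_{e_1}\psi(Q))e_2,e_3\rangle=\big(\psi(k_2)-\psi(k_3)\big)\langle\nabla_{e_1}e_2,e_3\rangle$$
vanish. This sum involves only three values of $\psi$. We may therefore replace $\psi$ by a polynomial of degree at most two, for which the equation is already known.
\end{proof}

\begin{corollary}\label{COR: induced}
The induced metric of $X$ has an entire Grauert tube, and hence nonnegative sectional curvature, in each of the following cases:
\begin{enumerate}[(i)]
\item The geodesics of $X$ are simple and $TX$ has no proper non-zero subbundle, as for a sphere of even dimension.
\item The geodesics of $X$ are closed curves of finite type.
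\end{enumerate}
\end{corollary}

\begin{proof}
In case (i) we have $l=1$ in Theorem \ref{THM: simple}. In case (ii) the continuous functions $a_j/a_1$ on $\Omega_0$ have rational values. They are thus constant, and $\Lambda$ has rank one. By Proposition \ref{PROP: quadratic}, $q$ is a constant multiple of $H$ on $\Omega_0$, and by analyticity on $TX$. In both cases $g_0$ is a constant multiple of $g$.
\end{proof}

\begin{remark}
Classifications are known under stronger assumptions. \textsc{Little} \cite{Little} and \textsc{Sakamoto} \cite{Sak} determined the submanifolds with planar geodesics. \textsc{Ferus} and \textsc{Schirrmacher} \cite{FS} characterized compact extrinsically symmetric spaces by simple geodesics whose frequencies are generically independent over $\Q$; see also \cite{EHQ}. \textsc{Nikolayevsky} \cite{Nik} proved that a compact surface with simple geodesics has constant nonnegative curvature. By Example \ref{EX: go}, the induced metric has neither property in general from dimension three on. Theorem \ref{THM: simple} restores the sign of the curvature in all dimensions. Whether every compact submanifold with simple geodesics is intrinsically one of the homogeneous spaces of Example \ref{EX: go} is not settled here.
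\end{remark}

\end{document}
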